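\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the failure of $BV$ regularization\\
for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal and Jana proved that, in two or more space dimensions, every $C^2$
flux admits a bounded entropy solution that lies in $BV_{loc}$ at no positive
time. They proved the same in one dimension when the second derivative of the
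flux has a zero. We give a short proof of both theorems in which the solution
is never computed. The datum carries one square wave on each dyadic interval.
The comparison principle and one test function per interval bound the
variation from below, for all times at once. The same method gives their
results in fractional Sobolev and Besov spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this note is the Cauchy problem
\begin{equation}\label{eq:cl}
\partial_t u+\dv_x F(u)=0\quad\text{in }\R^d\times(0,\infty),
\qquad u(\cdot,0)=u_0\in L^\infty(\R^d),
\end{equation}
with a flux $F$ of class $C^2$. An \emph{entropy solution} is a bounded
function $u\in C([0,\infty);L^1_{loc}(\R^d))$ that takes the datum $u_0$ and
satisfies, in the sense of distributions,
\begin{equation}\label{eq:entropy}
\partial_t|u-\kappa|+\dv_x\big[\sgn(u-\kappa)(F(u)-F(\kappa))\big]\le0
\qquad\text{for all }\kappa\in\R.
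\end{equation}

If $d=1$ and the flux is uniformly convex, then $u(\cdot,t)\in BV_{loc}$ for
every $t>0$, by the work of Lax \cite{Lax} and Ole\u{\i}nik \cite{Oleinik}.
Under weaker nonlinearity assumptions, and in any dimension, Lions, Perthame
and Tadmor \cite{LPT} obtained a fractional gain of regularity. Cheng
\cite{Cheng} observed that the gain of $BV$ regularity can fail for power law
fluxes. Ghoshal and Jana \cite{GJ} then showed that it fails for every $C^2$
flux outside the uniformly convex or concave one dimensional case, and that a
single solution can exhibit the failure at all times. Our purpose is to give a
simpler proof of their theorem.

Section \ref{sec:main} states the results and compares the proof with earlier
constructions. Sections \ref{sec:spaces} and \ref{sec:kruzkov} fix notation and
collect the standard facts we need. The $BV$ theorems are proved in Section
\ref{sec:BV}. Section \ref{sec:frac} treats fractional spaces and is not needed
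for the $BV$ theorems.

\section{Main results}\label{sec:main}
Throughout, $I$ is a compact interval of positive length and $\Sph$ is the unit
sphere of $\R^d$. The following are Theorems 2.1 and 2.2 of \cite{GJ}.

\begin{theorem}\label{thm:multi}
If $d>1$ and $F\in C^2(\R,\R^d)$, then \eqref{eq:cl} has a bounded entropy
solution with $u(\cdot,t)\notin BV_{loc}(\R^d)$ for every $t>0$.
\end{theorem}

\begin{theorem}\label{thm:one}
If $d=1$, $F\in C^2(I,\R)$ and $F''$ has a zero in $I$, then \eqref{eq:cl} has
an entropy solution with values in $I$ and $u(\cdot,t)\notin BV_{loc}(\R)$ for
every $t>0$.
\end{theorem}

The proof also locates the singularity. For some state $a$, the variation of
$u(\cdot,t)$ is infinite in every neighbourhood of the point $tF'(a)$. When
$d=1$ the datum equals $a$ outside an interval of length one.

To state the fractional result, let $\alpha_{sup}(F,I)$ be the supremum of the
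exponents $\alpha\in(0,1]$ for which there is a constant $C$ such that
\begin{equation}\label{eq:LPT}
\mathcal L^1\big(\{v\in I:\ |\tau+\zeta\cdot F'(v)|<\delta\}\big)
\le C\delta^\alpha
\quad\text{whenever }0<\delta<1,\ \tau^2+|\zeta|^2=1.
\end{equation}
It is $0$ if there is no such exponent. The \emph{mild regularity assumption}
of \cite{GJ} is the equality
\begin{equation}\label{eq:mild}
\alpha_{sup}(F,I)=\inf_{\xi,J}\ \alpha_{sup}(\xi\cdot F,J),
\end{equation}
where $\xi\in\Sph$ and $J$ runs over the closures of the connected components
of $\{v\in I:\xi\cdot F''(v)\ne0\}$. The next statement contains Theorem 2.4
and Propositions 2.6 and 2.7 of \cite{GJ}.

\begin{theorem}\label{thm:frac}
Assume one of the following.
\begin{enumerate}
\item[(i)] $d\ge1$, $F\in C^2(I,\R^d)$ satisfies \eqref{eq:mild}, and
$\sigma:=\alpha_{sup}(F,I)\in(0,1)$.
\item[(ii)] $d>1$, $F\in C^{2,\beta}(I,\R^d)$ with $0<\beta\le1$, and
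$\sigma:=1/(1+\beta)$.
\end{enumerate}
Then there is one entropy solution $u$, with values in $I$, such that
$u(\cdot,t)\notin B^{s,q,\theta}_{loc}(\R^d)$ for all $t>0$, $s>\sigma$ and
$q,\theta\in[1,\infty]$. In particular $u(\cdot,t)\notin W^{s,q}_{loc}(\R^d)$.
\end{theorem}

\subsection{Comparison with earlier constructions}
The examples in \cite{Cheng,DW,CJ14,CJ17} concern power law or smooth fluxes
on a bounded time interval. Compactly supported examples valid for all times
were built in \cite{AGV,GGJJ} by accumulating explicit blocks whose lifetimes
tend to infinity. Those blocks need a flux that is convex on both sides of the
degenerate state, with a power type degeneracy there.

The closest work is \cite{GJ}, which contains the only proof for general $C^2$
fluxes known to us. It treats affine pieces of the flux as a separate case. In
the remaining case it selects a sequence of states and auxiliary exponents,
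solves the Riemann problems of a piecewise constant datum, and checks that no
shock meets a rarefaction before a given time $T$. It then truncates these
solutions and joins infinitely many of them, with $T\to\infty$.

We keep three ideas from \cite{GJ}: working on one side of a zero of the second
derivative, repeating each small oscillation many times (see also \cite{BM}),
and passing to $\R^d$ by planar waves (see also \cite{Junca,CJ17}). As in
\cite{AGV,GGJJ}, our blocks accumulate at a point and live longer and longer.

What changes is the treatment of the evolution. We put the smaller oscillations
upstream of the larger ones, so the larger ones never reach them. An
oscillation of height $\delta$ then only sees a flux of size $o(\delta^2)$,
which moves too little mass to flatten it. Since waves are allowed to interact,
the proof of Theorems \ref{thm:multi} and \ref{thm:one} needs no Riemann
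problems, interaction times or joining of solutions. Affine fluxes are covered
by the same computation. The two tools, comparison and the control of time
increments through the weak formulation, go back to Kru\v{z}kov
\cite{Kruzkov}. No result of \cite{GJ} is used.

The scaling in Section \ref{sec:frac}, with amplitude $\delta$ and wavelength
$\delta^p$, is that of supercritical geometric optics \cite{Junca,CHJ}. Our
estimates depend on the distance of the flux from an affine function, which
Marconi \cite{Marconi} used in the opposite direction to prove regularity.

\section{Function spaces and notation}\label{sec:spaces}
The total variation of $v\in L^1_{loc}(\R^d)$ in an open set $\Omega$ is
\begin{equation}\label{eq:TV}
TV(v,\Omega)=\sup\Big\{\int v\,\dv\Phi\,dx:\
\Phi\in C_c^\infty(\Omega,\R^d),\ |\Phi|\le1\Big\},
\end{equation}
and $v\in BV_{loc}$ means that it is finite for every bounded $\Omega$. It is
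monotone in $\Omega$ and additive over disjoint open sets.

For $0<s<1$ and $q,\theta\in[1,\infty]$, a function $v\in L^q_{loc}$ belongs to
$B^{s,q,\theta}_{loc}$ if, for every ball $K$, the modulus
$\omega(r)=\sup_{|y|\le r}\|v(\cdot+y)-v\|_{L^q(K)}$ satisfies
$r^{-s}\omega(r)\in L^\theta((0,1),dr/r)$. The case $\theta=q$ is
$W^{s,q}_{loc}$. As $\omega$ is nondecreasing, restricting this norm to
$(r,2r)$ gives $\omega(r)=O(r^s)$. By H\"older's inequality,
\begin{equation}\label{eq:besov}
v\in B^{s,q,\theta}_{loc}\quad\Longrightarrow\quad
\int_K|v(x+y)-v(x)|\,dx=O(|y|^s)\ \text{ as }y\to0,\text{ for bounded }K.
\end{equation}
These spaces decrease as $s$ increases, so only $s<1$ has to be considered in
Theorem \ref{thm:frac}.

We write $P_k=(2^{-k},2^{1-k})$ for $k\ge1$, and $\chi_E$ for the indicator
function of $E$. Inequalities between solutions are meant for every $t$ and
almost every $x$.

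\section{Standard facts from Kru\v{z}kov theory}\label{sec:kruzkov}
We rely on one external result. A flux given on $I$ is extended to $\R$ as a
$C^2$ function; the extension plays no role.

\begin{proposition}[Kru\v{z}kov \cite{Kruzkov}; see also
{\cite[Chapter 6]{Dafermos}}]\label{prop:K}
Let $F\in C^2(I,\R^d)$ with $|F'|\le M$ on $I$. Every measurable datum with
values in $I$ has a unique entropy solution. It is a weak solution and takes
values in $I$. If two such data satisfy $u_0\le\tilde u_0$ in an open set
$\Omega$, then $u(x,t)\le\tilde u(x,t)$ wherever
$\dist(x,\R^d\setminus\Omega)>Mt$.
\end{proposition}

If $w$ is an entropy solution of $\partial_tw+\partial_xf(w)=0$, the weak
formulation and continuity in time give
\begin{equation}\label{eq:weak}
\int w(x,t)\varphi(x)\,dx=\int w_0\varphi\,dx
+\int_0^t\!\!\int f(w(x,\tau))\varphi'(x)\,dx\,d\tau
\end{equation}
for every $t\ge0$ and every compactly supported Lipschitz function $\varphi$.

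When $f$ is nondecreasing, nothing travels to the left.

\begin{lemma}\label{lem:left}
Let $f\in C^2([0,b])$ be nondecreasing and let $w,\tilde w$ be entropy
solutions with values in $[0,b]$. If $w\le\tilde w$ on $(-\infty,z)$ at time
$0$, then the same holds at all times.
\end{lemma}
\begin{proof}
Put $c=\frac12\max f'$. The functions $w(x+ct,t)$ and $\tilde w(x+ct,t)$ are
entropy solutions for the flux $f(v)-cv$, and $|f'-c|\le c$. By Proposition
\ref{prop:K} they remain ordered for $x<z-ct$.
\end{proof}

We also use the usual planar change of variables, which is checked in the
Appendix.

\begin{lemma}\label{lem:planar}
Let $F\in C^2(I,\R^d)$, $\xi\in\Sph$, $\e=\pm1$ and $b>0$, and suppose that
$a,\,a+\e b\in I$. Set
\begin{equation}\label{eq:f}
f(v)=\e\,\xi\cdot\big(F(a+\e v)-F(a)\big)-v\,\xi\cdot F'(a),
\end{equation}
so that $f(0)=f'(0)=0$ and $f''(v)=\e\,\xi\cdot F''(a+\e v)$. If $w$ is an
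entropy solution for $f$ with values in $[0,b]$, then
\begin{equation}\label{eq:planar}
u(x,t)=a+\e\,w\big(\xi\cdot(x-tF'(a)),\,t\big)
\end{equation}
is an entropy solution for $F$ with values in $I$.
\end{lemma}

\section{Failure of $BV$ regularization}\label{sec:BV}

\subsection{The one dimensional construction}
\begin{proposition}\label{prop:BV}
Let $f\in C^2([0,b])$ be nondecreasing, with $f(0)=f'(0)=f''(0)=0$. There is a
datum $w_0:\R\to[0,b]$, vanishing outside $(0,1)$, whose entropy solution
satisfies $TV(w(\cdot,t),(0,r))=\infty$ for all $t\ge0$ and $r>0$.
\end{proposition}
\begin{proof}
Since $f(v)=o(v^2)$, we can choose integers $1/b\le N_1\le N_2\le\cdots$ with
\[
N_k^2\,f(1/N_k)\le4^{-k}.
\]
Divide $P_k=(2^{-k},2^{1-k})$ into $N_k$ equal cells. Let $w_0=1/N_k$ on the
left half of each of these cells, for every $k$, and let $w_0=0$ elsewhere.
Then $w_0\le1/N_k$ on $(-\infty,2^{1-k})$. Lemma \ref{lem:left}, with the
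constant solution $\tilde w=1/N_k$, gives
\begin{equation}\label{eq:small}
0\le f(w)\le f(1/N_k)\qquad\text{on }P_k\times[0,\infty).
\end{equation}

Fix a smooth $1$-periodic function $\psi:\R\to[0,1]$ that vanishes near the
integers and has $\psi(1/2)=1$. Put $C=\max|\psi''|$ and
$\psi_k(x)=\psi(2^kN_kx)\chi_{P_k}(x)$, so that $\psi_k\in C_c^\infty(P_k)$.
This function rises from $0$ to $1$ across the left half of each cell of $P_k$.
Hence
\[
\int w_0\psi_k'\,dx=N_k\cdot\frac1{N_k}=1,
\qquad\text{while}\qquad
\int|\psi_k''|\,dx\le C(2^kN_k)^2\,2^{-k}=C2^kN_k^2.
\]
By \eqref{eq:TV}, then \eqref{eq:weak} with $\varphi=\psi_k'$, and
\eqref{eq:small},
\[
TV(w(\cdot,t),P_k)\ \ge\ \int w(x,t)\psi_k'(x)\,dx
\ \ge\ 1-Ct\,2^kN_k^2f(1/N_k)\ \ge\ 1-Ct\,2^{-k}.
\]
For each fixed $t$ the right side tends to $1$. The intervals $P_k$ are
disjoint and all but finitely many lie in $(0,r)$, so the variation in $(0,r)$
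is infinite.
\end{proof}

\subsection{Proof of Theorems \ref{thm:multi} and \ref{thm:one}}
\label{sec:proof}
In both theorems there is $\xi\in\Sph$ such that $\xi\cdot F''$ has a zero in
$I$. For $d=1$ this is the hypothesis. For $d>1$ take $I=[0,1]$ and $\xi$
orthogonal to $F''(0)$.

There are then distinct points $a,a'\in I$ such that $\xi\cdot F''$ vanishes at
$a$ and does not change sign between $a$ and $a'$. Indeed, if
$\xi\cdot F''\equiv0$ on $I$, any two points will do. Otherwise take $a'$ with
$\xi\cdot F''(a')\ne0$, and let $a$ be a zero in $I$ nearest to $a'$.

Write $a'=a+\e b$ with $\e=\pm1$ and $b>0$, and define $f$ by \eqref{eq:f}.
Replacing $\xi$ by $-\xi$ if necessary, we have $f''\ge0$ on $[0,b]$. Also
$f(0)=f'(0)=f''(0)=0$, so $f$ is nondecreasing. Let $w$ be given by Proposition
\ref{prop:BV} and let $u$ be the entropy solution \eqref{eq:planar}. Consider
the cylinder (an interval when $d=1$)
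\begin{equation}\label{eq:cyl}
Z_r(t)=\{tF'(a)+y\xi+z:\ 0<y<r,\ z\perp\xi,\ |z|<r\}.
\end{equation}
On it $u(\cdot,t)=a+\e w(y,t)$. Take $\Phi=\e\,\phi(y)\rho(z)\,\xi$ in
\eqref{eq:TV}, where $\rho$ is a fixed nonzero smooth cutoff with values in
$[0,1]$, supported in $\{|z|<r\}$. The supremum over
$\phi\in C_c^\infty(0,r)$ with $|\phi|\le1$ gives
\[
TV(u(\cdot,t),Z_r(t))\ge\Big(\int\rho\,dz\Big)\,TV(w(\cdot,t),(0,r))=\infty
\]
for all $t\ge0$ and $r>0$; for $d=1$ the factor $\rho$ is omitted. This proves
both theorems.\qed

\section{Failure of $W^{s,q}$ regularization}\label{sec:frac}

\subsection{The one dimensional construction}
We repeat the argument with square waves whose lower value need not be zero.

\begin{proposition}\label{prop:frac}
Let $f\in C^2([0,b])$ be convex with $f'(0)=0$, and let $p>1$. Suppose that
$0\le A_k<B_k\le b$, $B_k\to0$ and
\begin{equation}\label{eq:flat}
f'(B_k)-f'(A_k)=o\big((B_k-A_k)^p\big).
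\end{equation}
Then there is an entropy solution $w$ with values in $[0,b]$ such that
\begin{equation}\label{eq:rough}
\limsup_{h\to0+}\ h^{-s}\int_0^1|w(x+h,t)-w(x,t)|\,dx=\infty
\qquad\text{for all }t\ge0,\ s>1/p.
\end{equation}
\end{proposition}
\begin{proof}
Put $\delta_k=B_k-A_k$ and $h_k=\delta_k^p$. Passing to a subsequence, we may
assume that $B_k$ decreases, $f'(B_k)\le4^{-k}$ and $\delta_k\le2^{-k^2}$. On
$P_k$ let $w_0=B_k$ where $\sin(\pi x/h_k)>0$, and $w_0=A_k$ at the other
points. Outside $\bigcup_kP_k$ let $w_0=0$.

By Lemma \ref{lem:left}, used in both directions, $w$ coincides on
$(-\infty,2^{1-k})$ with the solution whose datum is $\min(w_0,B_k)$. That
solution takes values in $[0,B_k]$, where $|f'|\le4^{-k}$. Comparing it with
the constant $A_k$ by Proposition \ref{prop:K}, we obtain
\begin{equation}\label{eq:trap}
A_k\le w(x,\tau)\le B_k
\qquad\text{if }\dist(x,\R\setminus P_k)>4^{-k}\tau.
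\end{equation}

Fix $t$ and take $k$ large. Let $Q$ be the union of those intervals
$[2jh_k,(2j+2)h_k]$, $j\in\mathbb Z$, that lie in the middle third of $P_k$.
Then $|Q|\ge2^{-k}/3-4h_k\ge2^{-k-2}$. With $c=f'(A_k)\in[0,4^{-k}]$, the
function $W(x,\tau)=w(x+c\tau,\tau)$ is an entropy solution for the flux
\[
g(v)=f(v)-f(A_k)-c\,(v-A_k).
\]
Since $2^{-k}/3>2t\,4^{-k}$, \eqref{eq:trap} gives $A_k\le W\le B_k$ on
$Q\times[0,t]$. On this set, by convexity and \eqref{eq:flat},
\[
0\le g(W)\le\delta_k\big(f'(B_k)-f'(A_k)\big)=o(\delta_kh_k).
\]
Apply \eqref{eq:weak} to $W$ with $\varphi(x)=\sin(\pi x/h_k)\chi_Q(x)$. We
have $\int w_0\varphi\,dx=|Q|\delta_k/\pi$ and $|\varphi'|\le\pi/h_k$, so for
large $k$
\[
\int W(x,t)\varphi(x)\,dx\ \ge\ |Q|\,\delta_k\Big(\frac1\pi-o(1)\Big)
\ \ge\ 2^{-k-4}\delta_k.
\]
Pairing each positive arch of $\varphi$ with the following negative one, we
also have
\[
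\int W(x,t)\varphi\,dx
=\int_{\{\varphi>0\}}\big(W(x,t)-W(x+h_k,t)\big)\varphi\,dx
\le\int_0^1|w(x+h_k,t)-w(x,t)|\,dx.
\]
At $h=h_k$ the expression in \eqref{eq:rough} is therefore at least
$2^{-k-4}\delta_k^{1-sp}\ge2^{(sp-1)k^2-k-4}$, which tends to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frac}}
\noindent\textbf{Step 1.} \emph{For each $p\in(1,1/\sigma)$, some flux of the
form \eqref{eq:f} satisfies the hypotheses of Proposition \ref{prop:frac}.}

In case (ii), take $\xi$ orthogonal to $F''$ at some point of $I$ and choose
$f$ as in Section \ref{sec:proof}. It is convex and $f'(0)=f''(0)=0$, so
$f'(v)=O(v^{1+\beta})=o(v^p)$. We can take $A_k=0$ and $B_k=b/k$.

In case (i), \eqref{eq:mild} provides $\xi$ and $J$ with
$\alpha_{sup}(\xi\cdot F,J)<1/p$. The function $G=\xi\cdot F'$ is strictly
monotone on $J$. We claim that
\[
R(A,B)=\frac{|G(B)-G(A)|}{(B-A)^p},\qquad A<B\text{ in }J,
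\]
has infimum zero. Suppose instead that $R\ge m>0$. For $\tau^2+\zeta^2=1$ let
$E=\{v\in J:|\tau+\zeta G(v)|<\delta\}$. If $\delta\le1/2$ and $E$ is not
empty, then
\[
1\le|\tau|+|\zeta|\le\tfrac12+|\zeta|\big(1+\max_J|G|\big),
\]
so $|\zeta|\ge\zeta_0$ for a fixed $\zeta_0>0$. Any two points $A<B$ of $E$
then satisfy $\zeta_0m(B-A)^p<2\delta$, whence
$\mathcal L^1(E)\le C\delta^{1/p}$. For $\delta>1/2$ such a bound is trivial.
Thus $\alpha_{sup}(\xi\cdot F,J)\ge1/p$, a contradiction.

Choose intervals $[A_k,B_k]\subset J$ with $R(A_k,B_k)\to0$. Along a
subsequence both endpoints converge, and they have the same limit $a$ because
$G$ is continuous and injective. If $A_k<a<B_k$, keep only the longer of
$[A_k,a]$ and $[a,B_k]$. By monotonicity of $G$ this multiplies $R$ by at most
$2^p$. Along a further subsequence, all the intervals lie between $a$ and one
endpoint $a+\e b$ of $J$. Choose the sign of $\xi$ so that \eqref{eq:f} is
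convex on $[0,b]$. The images of the intervals under $v\mapsto\e(v-a)$ shrink
to $0$ and satisfy \eqref{eq:flat}.

\medskip
\noindent\textbf{Step 2.} \emph{One solution serves for all $s>\sigma$.}

Take $p_n\in(1,1/\sigma)$ with $p_n\to1/\sigma$. Let $u^n$ be the planar
solution \eqref{eq:planar} obtained from Step 1 and Proposition
\ref{prop:frac} with $p=p_n$, and let $\xi_n$ be its direction. Put
$M=\max_I|F'|$. The cylinder $Z_1(t)$ of \eqref{eq:cyl} lies in the ball
$B(0,2+Mt)$, so \eqref{eq:rough} and Fubini's theorem give
\begin{equation}\label{eq:roughn}
\limsup_{h\to0+}\ h^{-s}\int_{B(0,2+Mt)}|u^n(x+h\xi_n,t)-u^n(x,t)|\,dx=\infty
\qquad\text{for }s>1/p_n.
\end{equation}
Choose pairwise disjoint balls $B(z_n,3+2Mn)$. Let $u_0(x)=u^n(x-z_n,0)$ on the
$n$-th ball, and let $u_0$ be a constant in $I$ elsewhere. By Proposition
\ref{prop:K}, the corresponding solution satisfies $u(x,t)=u^n(x-z_n,t)$ on
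$B(z_n,3+Mn)$ for $t\le n$. Given $t>0$ and $s\in(\sigma,1)$, pick $n\ge t$
with $1/p_n<s$. Then \eqref{eq:roughn} and \eqref{eq:besov} show that
$u(\cdot,t)\notin B^{s,q,\theta}_{loc}(\R^d)$.\qed

\appendix
\section{The planar change of variables}
\begin{proof}[Proof of Lemma \ref{lem:planar}]
Put $c=\xi\cdot F'(a)$ and $y=\xi\cdot x-ct$. Write $\kappa\in\R$ as
$\kappa=a+\e l$. Then $|u-\kappa|=|w-l|$ and
\[
\xi\cdot\sgn(u-\kappa)\big(F(u)-F(\kappa)\big)
=\sgn(w-l)\big(f(w)-f(l)\big)+c\,|w-l|.
\]
On functions of $(y,t)$, the time derivative at fixed $x$ acts as
$\partial_t-c\,\partial_y$ and $\nabla_x$ acts as $\xi\,\partial_y$. The two
terms containing $c$ cancel, and the left side of \eqref{eq:entropy} becomes
$\partial_t|w-l|+\partial_y[\sgn(w-l)(f(w)-f(l))]$, which is nonpositive.
Continuity in time with values in $L^1_{loc}$ is inherited from $w$.
\end{proof}

\end{document}
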